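\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tg}{\tilde g}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\tR}{\tilde R}
\newcommand{\tT}{\tilde T}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\B}{\mathbb B}
\newcommand{\e}{\varepsilon}

\title[Short proofs of regularity estimates]{Short proofs of the regularity estimates for complex Monge-Amp\`ere equations on Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the local Calabi $C^3$ estimate of X. Zhang and X.-W. Zhang on Hermitian manifolds by one application of the maximum principle, with the same test function as in the K\"ahler case. We also give a short proof of their Bedford-Taylor interior $C^2$ estimate.
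\end{abstract}

\maketitle

\section{Introduction}

Since Yau's solution of the Calabi conjecture \cite{Y}, a priori estimates for the complex Monge-Amp\`ere equation have been a basic tool of complex geometry. The theory was carried over to Hermitian manifolds by Cherrier \cite{Ch}, Guan-Li \cite{GL} and Tosatti-Weinkove \cite{TW1}, \cite{TW2}. In this setting X. Zhang and X.-W. Zhang \cite{ZZ} proved two local estimates, of second and of third order. The main purpose of this note is to simplify the proof of the third order estimate, which takes up most of their paper. For completeness we prove both.

The second order estimate extends a theorem of Bedford and Taylor \cite{BT}. Let $\B\subset\mathbb C^n$ be the unit ball and let $\omega$ be a smooth positive $(1,1)$-form on $\bar\B$, which need not be closed. Consider the problem
\begin{equation}\label{dir}
(\omega+\ddb u)^n=f\omega^n\ \text{ in }\B,\qquad u=\phi\ \text{ on }\p\B .
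\end{equation}

\begin{thm}\label{t1}
Suppose that $\phi\in C^{1,1}(\p\B)$ and $0\le f^{1/n}\in C^{1,1}(\B)$, and let $u\in C(\bar\B)\cap PSH(\omega,\B)$ solve \eqref{dir}. Then $u\in C^{1,1}_{\rm loc}(\B)$, and for $B'\subset\subset\B$,
\[
\|u\|_{C^{1,1}(B')}\le C\big(1+\|\phi\|_{C^{1,1}(\p\B)}+\|f^{1/n}\|_{C^{1,1}(\B)}\big),
\]
where $C$ depends only on $\omega$ and $\operatorname{dist}(B',\p\B)$.
\end{thm}

\begin{rem}
The term $1$ is omitted in \cite{ZZ}, but it is needed: take $\omega=\ddb|z|^2$, $f=0$, $\phi=0$ and $u=1-|z|^2$. Our proof of Theorem \ref{t1} is a shorter arrangement of the argument of \cite{BT} and \cite{ZZ}, and we claim no new idea for it.
\end{rem}

Third order estimates go back to Calabi \cite{Ca1} for the real equation. Global complex versions are due to Yau \cite{Y} and Cherrier \cite{Ch}, and the local version in $\mathbb C^n$ is due to Riebesehl and Schulz \cite{RS}. Let $(M,g)$ be a Hermitian manifold of dimension $n$, with Hermitian form $\omega$, Chern connection $\nabla$, torsion $T$ and curvature $R$. For $f\in C^\infty(M)$, consider
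\begin{equation}\label{ma}
(\omega+\ddb\phi)^n=e^f\omega^n .
\end{equation}

\begin{thm}\label{t2}
Let $\phi\in PSH(\omega,M)\cap C^4(M)$ solve \eqref{ma}, with $|\p\bar\p\phi|_\omega\le K$ on an open set $\Omega\subset M$. If $0<r\le1$ and the closed geodesic ball $\bar B_r(x_0)$ is a compact subset of $\Omega$, then
\[
|\nabla\p\bar\p\phi|_\omega(x_0)\le \frac Cr ,
\]
where $C$ depends only on $n$, $K$ and bounds on $\Omega$ for $|R|_\omega$, $|\nabla R|_\omega$, $|T|_\omega$, $|\nabla T|_\omega$ and $|\nabla^jf|_\omega$, $0\le j\le3$. In particular, on $\Omega'\subset\subset\Omega$ the quantity $|\nabla\p\bar\p\phi|_\omega$ is bounded in terms of these data and $\operatorname{dist}(\Omega',\p\Omega)$.
\end{thm}

As usual, if $M$ is incomplete its missing points count as boundary in measuring this distance. Theorem \ref{t2} contains \cite[Theorem 2]{ZZ}, where it is also assumed that $f\ge0$ and that $|d\phi|_\omega\le K$. The constant involves no chart, injectivity radius or Sobolev constant.

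Let $\tg$ be the metric of $\omega+\ddb\phi$ and put
\[
\tD=\tg^{p\bar q}\p_p\p_{\bar q},\qquad S=|\nabla^{1,0}\tg|^2_{\tg},\qquad w=\tg^{i\bar j}g_{i\bar j}.
\]
When $\omega$ is K\"ahler, $\tD S\ge-CS-C$ and $\tD w\ge S/C-C$. One can then bound $S$ by applying the maximum principle to
\begin{equation}\label{test}
\eta^2S+Aw,
\end{equation}
where $\eta$ is a cutoff function and $A$ is large. Sherman and Weinkove \cite{SW1} did this for the K\"ahler-Ricci flow, using a calculation of Phong-Sesum-Sturm \cite{PSS}. In the presence of torsion one has only Cherrier's inequality
\begin{equation}\label{cher}
\tD S\ge-CS^{3/2}-C,
\end{equation}
and no fixed multiple of $\tD w$ dominates $S^{3/2}$.

There are three known ways around this. In \cite{ZZ}, $L^p$ bounds for $S$ are obtained from a lemma of Meyers and then upgraded by Moser iteration. Alternatively, one can work in a chart and combine Evans-Krylov theory (see \cite{TW1}) with Schauder estimates. The simplest direct proof we know of, and the closest to ours, is that of Sherman and Weinkove \cite{SW2} for the Chern-Ricci flow, adapted to an elliptic equation in \cite{LSS}. It creates a good term of size $S^2$ by using the quotient
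\[
\frac{\eta^2S}{A'-\operatorname{tr}_g\tg}+A\operatorname{tr}_g\tg .
\]
The resulting gradient terms are handled through the first order condition at the maximum and a successive choice of the large constants $A'$ and $A$.

Our observation is that \eqref{test} already suffices. If $m=\max\eta\sqrt{1+S}$, the bad term $\eta^2S^{3/2}$ is at most $m(1+S)$. We may therefore take $A$ of size $m+r^{-2}$, although $m$ is not yet controlled. The maximum principle returns $m^2\le C(m+r^{-2})$, and this bounds $m$. No quotient, first order condition or iteration is needed. Letting a coefficient depend on the supremum being estimated is a familiar device; see \cite{DHH} for a recent use in another Monge-Amp\`ere estimate.

The two differential inequalities that we use are known \cite{Ch}, \cite{ZZ}, \cite{SW2}. We prove them in full, following \cite{PSS} in regarding $S$ as the squared norm of a difference of connections. Both come from one fact about the second Ricci curvature of $\tg$, so the exact formulas of \cite{SW2} are not needed.

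Applying Theorem \ref{t2} on $\mathbb C^n$ to $t^{-2}u(tz)-|z|^2$ and letting $t\to\infty$, we recover the Liouville property (cf. \cite{RS}).

\begin{cor}
If $u$ is smooth and plurisubharmonic on $\mathbb C^n$, $\det(u_{i\bar j})=1$ and $(u_{i\bar j})$ is bounded, then $(u_{i\bar j})$ is constant.
\end{cor}

Theorem \ref{t1} is proved in Section 2. Section 3, which is independent of it, contains the proof of Theorem \ref{t2}. The differential inequalities and a standard property of the cutoff function are proved in the appendix.

\section{Proof of the interior estimate}

Write $\beta=\ddb|z|^2$. We use two standard facts about weak solutions.

\begin{itemize}
\item[(A)] \cite[Corollary 3.4]{KN} If $u,v\in C(\bar\B)\cap PSH(\omega,\B)$ satisfy $v\le u$ on $\p\B$ and $(\omega+\ddb v)^n\ge(\omega+\ddb u)^n$, then $v\le u$.
\item[(B)] \cite[Main theorem]{GLZ} Let $v$ be continuous and plurisubharmonic, and let $F\ge0$ be continuous. Then $(\ddb v)^n\ge F^n\beta^n$ if and only if $H^{j\bar k}v_{j\bar k}\ge nF$ as distributions for every constant Hermitian matrix $H>0$ with $\det H=1$.
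\end{itemize}
By the binomial formula, adding a smooth nonnegative form to $\omega+\ddb v\ge0$ does not decrease its $n$-th power.

\medskip
\noindent{\bf Proof of Theorem \ref{t1}.}
Write $f\omega^n=F^n\beta^n$ and $\Lambda=1+\|\phi\|_{C^{1,1}}+\|f^{1/n}\|_{C^{1,1}}$. The automorphisms of $\B$ given by
\[
\sigma_a(z)=\frac1{1+\langle z,a\rangle}\Big(a+\sqrt{1-|a|^2}\,z+\frac{\langle z,a\rangle\,a}{1+\sqrt{1-|a|^2}}\Big)
\]
are smooth in $(a,z)\in\B\times\bar\B$, and $\sigma_a(0)=a$. The function $u_a=u\circ\sigma_a$ solves $(\omega_a+\ddb u_a)^n=F_a^n\beta^n$ with boundary values $\phi_a$, where
\[
\omega_a=\sigma_a^*\omega,\qquad F_a=|\det\sigma_a'|^{2/n}\,F\circ\sigma_a,\qquad \phi_a=\phi\circ\sigma_a .
\]
Fix a ball $B''\subset\subset\B$ containing $\bar B'$. These data are $C^{1,1}$ in $a\in B''$, uniformly in $z$. Let $a\pm h\in B''$ with $h\ne0$, and abbreviate the subscripts $a\pm h$ to $\pm$. Then, with $\e=C\Lambda|h|^2$,
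\[
\tfrac12(\omega_++\omega_-)\le\omega_a+\e\beta,\qquad
\tfrac12(F_++F_-)\ge F_a-\e,\qquad
\tfrac12(\phi_++\phi_-)\le\phi_a+\e .
\]
Put $v=\frac12(u_++u_-)+3\e(|z|^2-1)-\e$, so that $v\le u_a$ on $\p\B$.

Near any given point, choose forms $c_\pm$ with constant coefficients such that $\omega_\pm\le c_\pm\le\omega_\pm+\e\beta$. The positive currents $\alpha_\pm=c_\pm+\ddb u_\pm$ have continuous potentials and satisfy $\alpha_\pm^n\ge F_\pm^n\beta^n$. Moreover $\omega_a+\ddb v$ exceeds $\frac12(\alpha_++\alpha_-)+\e\beta$ by a smooth nonnegative form. Since the second condition in (B) is linear,
\[
(\omega_a+\ddb v)^n\ge\big(\tfrac12(F_++F_-)+\e\big)^n\beta^n\ge F_a^n\beta^n .
\]
By (A), $v\le u_a$. At $z=0$ this reads
\[
u(a+h)+u(a-h)-2u(a)\le 8\e=8C\Lambda|h|^2 .
\]
So the real Hessian of $u$ is bounded above by $C\Lambda$ on $B''$, in the sense of distributions. Its trace is at least $-C$ because $u\in PSH(\omega,\B)$. Hence $|D^2u|\le C\Lambda$ on $B''$.

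Finally, $u\le C\Lambda$ because $u+C|z|^2$ is subharmonic, and $u\ge\min\phi+(\sup F)(|z|^2-1)$ by (A). Interpolation bounds $Du$ and completes the proof. \qed

\section{Proof of the Calabi estimate}

From now on we work on $\bar B_r(x_0)$, and $C,C_1,C_2$ denote positive constants depending only on the data in Theorem \ref{t2}. The hypothesis gives $\tg\le Cg$, and then \eqref{ma} gives $\tg\ge g/C$. Norms are taken with respect to $\tg$. By elliptic regularity $\phi$ is smooth; this is used only qualitatively.

In holomorphic coordinates,
\[
\Gamma^k_{pi}=g^{k\bar l}\p_pg_{i\bar l},\qquad T^k_{pi}=\Gamma^k_{pi}-\Gamma^k_{ip},\qquad R_{p\bar qi}{}^k=-\p_{\bar q}\Gamma^k_{pi},\qquad R_{p\bar qi\bar j}=g_{k\bar j}R_{p\bar qi}{}^k .
\]
A tilde marks the corresponding objects for $\tg$. The tensor $\Psi=\tilde\Gamma-\Gamma$ satisfies $\nabla_p\phi_{i\bar j}=\nabla_p\tg_{i\bar j}=\Psi^k_{pi}\tg_{k\bar j}$. Thus $S=|\Psi|^2$, and it is enough to bound $S$. Set
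\[
s=\sqrt{1+S},\qquad N^2=|\tn^{1,0}\Psi|^2+|\tn^{0,1}\Psi|^2,\qquad \eta=1-r^{-2}d_g(x_0,\cdot)^2 .
\]
Note that $|\p S|\le2sN$. The following two lemmas are proved in the appendix.

\begin{lem}\label{l1}
We have $0\le w\le C_1$ and
\[
\tD w\ge \frac{s^2}{C_1}-C_1,\qquad \tD S\ge\frac12N^2-Cs^3 .
\]
\end{lem}

\begin{lem}\label{l2}
Near each $x\in B_r(x_0)$ there is a smooth function $\eta_x\le\eta$ such that, at $x$, we have $\eta_x=\eta$, $|\p\eta_x|\le C/r$ and $\tD\eta_x\ge-C/r^2$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{t2}.}
Let $m$ be the maximum of $\eta s$ on $\bar B_r(x_0)$. At a point $x\in B_r(x_0)$, the two lemmas and Cauchy's inequality give
\[
\tD(\eta_x^2s^2)\ge\frac12\eta^2N^2-C\eta^2s^3-\frac Cr\,\eta sN-\frac C{r^2}s^2\ge-As^2,
\]
where $A=C_2(m+r^{-2})$. Let $x$ be a maximum point on $\bar B_r(x_0)$ of
\[
Q=\eta^2s^2+2C_1Aw .
\]
If $\eta(x)>0$, then $x$ is also a local maximum point of $\eta_x^2s^2+2C_1Aw$. Hence, at $x$,
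\[
0\ge-As^2+2A(s^2-C_1^2),\qquad\text{that is,}\qquad s^2\le2C_1^2 .
\]
So $\eta^2s^2\le2C_1^2$ at $x$, and this is trivially true if $\eta(x)=0$. Therefore
\[
m^2\le Q(x)\le2C_1^2(1+A)\le C(m+r^{-2}).
\]
It follows that $s(x_0)\le m\le C/r$. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{l1}.}
Regard $\Psi_p$, $R_{p\bar q}$ and $\tR_{p\bar q}$ as endomorphisms of $T^{1,0}M$, and let $P=\tg^{p\bar q}\tR_{p\bar q}$ be the second Ricci curvature of $\tg$. By the definition of curvature,
\begin{equation}\label{dbar}
\tn_{\bar q}\Psi_p=R_{p\bar q}-\tR_{p\bar q}.
\end{equation}
Both inequalities will follow from the bounds
\begin{equation}\label{P}
|P|\le Cs,\qquad |\tn P|\le C(s^2+N).
\end{equation}

\smallskip
\noindent\emph{Proof of \eqref{P}.}
Call a tensor \emph{tame} if it is a fixed linear combination of contractions of products of $g$, $\tg$, their inverses, $T$, $\bar T$, $R$ and $\p\bar\p f$. Since $\tn\tg=0$, and $\tn-\nabla$ acts through $\Psi$ and $\bar\Psi$, a tame tensor $B$ satisfies $|B|\le C$ and $|\tn B|\le Cs$. Write $X\equiv Y$ if
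\[
X-Y=B_0+B_1*\Psi+B_2*\bar\Psi
\]
with $B_0,B_1,B_2$ tame, where $*$ denotes a sum of contractions. By the product rule, \eqref{P} holds as soon as $P\equiv0$.

Because $\ddb\phi$ is closed, the two metrics have the same lowered torsion:
\[
\tau_{pi\bar j}:=\p_pg_{i\bar j}-\p_ig_{p\bar j}=g_{k\bar j}T^k_{pi}=\tg_{k\bar j}\tT^k_{pi}.
\]
In particular $\tT$ is tame. Applying $\p_{\bar q}$ to the definition of $T$ gives $R_{p\bar qi\bar j}-R_{i\bar qp\bar j}=-\nabla_{\bar q}\tau_{pi\bar j}$, and likewise for $\tg$. Subtracting the two identities,
\[
\tR_{p\bar qi\bar j}-\tR_{i\bar qp\bar j}=R_{p\bar qi\bar j}-R_{i\bar qp\bar j}+\overline{\Psi^l_{qj}}\,\tau_{pi\bar l}\equiv0 .
\]
Since $\overline{\tR_{p\bar qi\bar j}}=\tR_{q\bar pj\bar i}$, the barred indices can also be exchanged modulo $\equiv$. Hence, by \eqref{ma},
\[
\tg^{p\bar q}\tR_{p\bar qi\bar j}\equiv\tg^{p\bar q}\tR_{i\bar jp\bar q}=-\p_i\p_{\bar j}\log\det\tg=R_{i\bar jp}{}^p-f_{i\bar j}\equiv0 .
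\]
Thus $P\equiv0$.

\smallskip
\noindent\emph{The inequality for $w$.}
The bound on $w$ follows from the equivalence of the metrics. From $\tn_pg_{i\bar j}=-\Psi^k_{pi}g_{k\bar j}$ we get $\p_pw=-\tg^{i\bar j}\Psi^k_{pi}g_{k\bar j}$. Differentiating once more and using \eqref{dbar} and \eqref{P},
\[
\tD w=\tg^{p\bar q}\tg^{i\bar j}g_{k\bar l}\Psi^k_{pi}\overline{\Psi^l_{qj}}+\tg^{i\bar j}g_{k\bar j}\big(P_i{}^k-\tg^{p\bar q}R_{p\bar qi}{}^k\big)\ge\frac SC-Cs\ge\frac{s^2}{C_1}-C_1 .
\]

\smallskip
\noindent\emph{The inequality for $S$.}
Let $\Box=\tg^{p\bar q}\tn_p\tn_{\bar q}$. The second Bianchi identity for the Chern connection is $\tn_p\tR_{k\bar q}=\tn_k\tR_{p\bar q}-\tT^a_{pk}\tR_{a\bar q}$. Together with \eqref{dbar} it gives
\[
\Box\Psi_k=\tg^{p\bar q}\tn_pR_{k\bar q}-\tn_kP+\tg^{p\bar q}\tT^a_{pk}\tR_{a\bar q}.
\]
Here $R$ and $\tT$ are tame, and $|\tR|\le C+N$ by \eqref{dbar}. So $|\Box\Psi|\le C(s^2+N)$ by \eqref{P}. The commutator $\tg^{p\bar q}[\tn_p,\tn_{\bar q}]$ is the action of $P$ on tensors. Therefore
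\begin{align*}
\tD S&=N^2+2\operatorname{Re}\langle\Box\Psi,\Psi\rangle-\langle\Psi,P\cdot\Psi\rangle\\
&\ge N^2-Cs(s^2+N)-Cs^3\ \ge\ \tfrac12N^2-Cs^3 .
\end{align*}
This proves the lemma, and with it \eqref{cher}. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{l2}.}
This is the usual upper barrier for the distance function, in the spirit of Calabi \cite{Ca2}. In this proof, norms and geodesics refer to the Riemannian metric $g$. Its Levi-Civita connection differs from $\nabla$ by a tensor linear in $T$. Its curvature therefore satisfies $|Rm|\le C(|R|+|\nabla T|+|T|^2)\le C$.

Since $\bar B_r(x_0)$ is compact, there is a minimizing geodesic $\gamma:[0,1]\to B_r(x_0)$ from $x_0$ to $x$. For small $v\in T_xM$, let $V$ be the Levi-Civita parallel field along $\gamma$ with $V(1)=v$, and set
\[
E(\exp_xv)=\int_0^1\big|\p_t\exp_{\gamma(t)}(tV(t))\big|^2dt .
\]
This is the energy of a path from $x_0$ to $\exp_xv$. So $E$ is smooth near $x$ and $E\ge d_g(x_0,\cdot)^2$, with equality at $x$. The first and second variation formulas give, at $x$, the bounds $|dE|\le2r$ and
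\[
\operatorname{Hess}E(v,v)=2\int_0^1\big(|v|^2-t^2\langle Rm(V,\gamma')\gamma',V\rangle\big)\,dt\le C|v|^2 .
\]
The complex Hessian $E_{p\bar q}$ differs from the $(1,1)$-part of $\operatorname{Hess}E$ by a term $T*dE$. Hence $\tD E\le C$ at $x$, and we take $\eta_x=1-E/r^2$. \qed

\end{document}
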